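# Scaling Laws for Quenched Resonance in a Bistable Multiscale Oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract:** *When the forcing of a van der Pol/FitzHugh–Nagumo oscillator is redrawn at random after epochs of length $\Delta$, simulations show that spiking is most regular at a finite noise level. We prove this quenched resonance for long epochs and determine it to leading order. The optimal noise level grows like $\Delta^{3/4}$ and the optimal noise-to-signal ratio like $\Delta^{1/16}$, with constants given by integrals. The normalized resonance curve converges to a shape with no free parameters. For each fixed $\Delta\ge1$, the ratio diverges like the fourth root of the noise level. The results concern the full planar system and include normal, uniform and exponential forcing.*

Noise can make the output of an excitable system more regular. The standard example is coherence resonance [1], where the noise-to-signal ratio $R$ of the interspike intervals is smallest at a finite intensity of white noise; see [2] for rigorous interspike statistics under white noise. Kuehn [3] considered instead a random parameter that stays frozen during each epoch. He observed numerically that $R$ has a broad minimum as a function of the standard deviation $\sigma$ of this parameter, and called the effect *quenched resonance*. Hurth and Kuehn [4] later studied random switching near bifurcations, with a focus on invariant measures. The closest analytical work on $R$ is by Schwalger and Schimansky-Geier [5]. They found that an integrate-and-fire neuron under slow Gaussian noise fires in bursts, so that $R$ diverges with the correlation time. To our knowledge, quenched resonance has not been proved, and neither its position nor its depth has been calculated.

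Here we prove the effect and find its position, depth and shape. The optimum lies beyond the quasi-static range, at noise levels where one epoch is too short for the oscillator to relax. The slow variable then diffuses along the outer branches of the critical manifold. The resonance comes from a competition between isolated spikes produced by this diffusion and rare bursts of relaxation oscillations.

**Setting:** On the slow time scale $s$, the model of [3] is
$$
\varepsilon\dot x=y-h(x),\qquad \dot y=P-x,\qquad h(x)=\tfrac13x^3-x, \tag{1}
$$
with $P=P_j=\mu+\sigma\xi_j$ on the epoch $[j\Delta,(j+1)\Delta)$. We fix $\mu\in\mathbb R$ and let $\Delta\ge1$. The parameter $\varepsilon\in(0,\frac18]$ is either fixed, or a function of $\Delta$ that tends to zero as $\Delta\to\infty$. The second option includes the epochs of length of order $1/\varepsilon$ proposed in [3].

The $\xi_j$ are independent copies of a variable $\xi$ with mean $0$ and variance $1$. Its density $\varphi$ has finitely many discontinuities and is continuous at $0$. We consider $\sigma\ge\sigma_0>0$ and assume
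$$
\varphi(u)\le Ce^{-c|u|},\qquad \varphi\Big(\frac{p-\mu}{\sigma}\Big)\ge c\quad\text{for }|p|\le60,\ \sigma\ge\sigma_0. \tag{2}
$$
For the normal distribution every $\sigma_0>0$ is allowed. For the standardized uniform and exponential distributions every sufficiently large $\sigma_0$ is allowed. The letters $c,C$ denote positive constants that may change from line to line.

As in [3], a *spike* is a time with $x=0$ and $\dot x>0$, and
$$
R=\frac{\sqrt{\langle\tau^2\rangle-\langle\tau\rangle^2}}{\langle\tau\rangle},
$$
where the brackets are long-run averages over successive interspike intervals $\tau$.

We use two classical facts for constant $P=p$, when the only equilibrium is $z^*(p)=(p,h(p))$.

* **(F1)** There is exactly one periodic orbit $\gamma_p$ if $|p|<1$, and none if $|p|>1$ [6]. Forward orbits are bounded, for instance by Lemma 1 below. By the Poincaré–Bendixson theorem, $\gamma_p$ attracts every point other than $z^*(p)$ in the first case, and $z^*(p)$ attracts every point in the second.
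* **(F2)** Fix $|p|\neq1$ and a compact set of initial points in $\{|y|\ge1\}$, and let $\varepsilon\to0$. After a bounded transient there are no spikes if $|p|>1$. If $|p|<1$, spikes follow at intervals $T_0(p)+o(1)$, uniformly, where $T_0(p)=3-(1-p^2)\ln\frac{4-p^2}{1-p^2}$. This is the singular limit theory of relaxation oscillations [7,8].

For fixed $\varepsilon$, let $\nu(p)$ be the inverse period of $\gamma_p$ if $\gamma_p$ meets $\{x=0\}$, and $0$ otherwise. For $\varepsilon\to0$, let $\nu=1/T_0$ on $(-1,1)$. In both cases $\nu(p)=0$ for $|p|>1$. With $\Gamma(\cdot,\cdot)$ the upper incomplete gamma function, set
$$
A=\frac{\mathbb E|\xi|}{2^{5/4}\,\Gamma(\frac34)^2}\int_0^\infty t^{-1/4}e^{t}\,\Gamma(\tfrac34,t)^2\,dt,\qquad
B=\frac{16\sqrt2\,\varphi(0)}{15\,\mathbb E|\xi|}\int_{-1}^1\nu(p)\,dp .
$$
For normal forcing, $B=\frac{8\sqrt2}{15}\int\nu$. Lemma 2 shows that $0<B<\infty$.

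**Theorem.**

*(a) The averages defining $R$ exist almost surely, are finite and deterministic, and do not depend on the initial point. The function $R(\sigma)$ attains its minimum on $[\sigma_0,\infty)$.*

*(b) For every $M>0$ there are $c,C>0$ such that, for all sufficiently large $\Delta$,*
$$
c\,\Delta/\sigma\le R^2\le C\,\Delta/\sigma\qquad\text{for }\sigma_0\le\sigma\le M\sqrt\Delta .
$$

*(c) As $\sigma/\sqrt\Delta\to\infty$, uniformly in $\Delta\ge1$,*
$$
R^2\sim A\,\frac{\sigma^{1/2}}{\Delta^{1/4}}\Big(1+B\,\frac{\Delta^{3/2}}{\sigma^2}\Big). \tag{3}
$$

*(d) As $\Delta\to\infty$, every minimizer $\sigma_*$ satisfies*
$$
\sigma_*\sim\sqrt{3B}\,\Delta^{3/4},\qquad R(\sigma_*)^2\sim\tfrac43A(3B)^{1/4}\Delta^{1/8},
$$
*and for each $\lambda>0$,*
$$
\frac{R(\lambda\sigma_*)^2}{R(\sigma_*)^2}\longrightarrow\frac{3\lambda^{1/2}+\lambda^{-3/2}}4 .
$$

The proof has four steps: (I) deterministic estimates for one epoch, (II) stationary spike trains and bursting, (III) strong noise, and (IV) the optimization.

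**(I) Frozen Epochs:** In this step $P=p$ is constant. Let $b(y)=(3y)^{1/3}$ be the real cube root, and put $e=x-b(y)$. We first show that $x$ follows $b(y)$, even under very strong forcing.

**Lemma 1.** *With $a=(1+|p|)^{1/5}$, every solution satisfies*
$$
|e(s)|\le6a+\min\{|e(0)|,\sqrt{2/s}\}.
$$

*Proof.* Let $g(x)=x^3/3+a^2x$. Then $0<(g^{-1})'\le a^{-2}$ and $|g^{-1}-b|\le a$. Put $d=g^{-1}(y)-x$, so that
$$
y-h(x)=d\,(a^2+x^2+xd+d^2/3)+(a^2+1)x .
$$
We have $x^2+xd+d^2/3\ge x^2/8+d^2/24$ and $a^2+x^2/8\ge a|x|/\sqrt2$. Hence, whenever $|d|\ge5a$,
$$
\frac{\mathrm d|d|}{\mathrm ds}\le\frac{|p|+|x|}{a^2}-\frac1\varepsilon\Big(a^2|x|+\frac{|d|^3}{24}\Big)\le a^3-\frac{|d|^3}3\le-\frac{|d|^3}4 .
$$
Therefore $|d(s)|\le\max\{5a,\min(|d(0)|,\sqrt{2/s})\}$. Since $|d+e|\le a$, the claim follows. ∎

Let $\Phi_s(y,q)$ be the forward flow of $\dot y=q-b(y)$. Because $b$ is increasing, this flow is well defined and 1-Lipschitz in $y$. The same monotonicity, applied to $\dot y=p-b(y)-e$, gives
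$$
|y(s)-\Phi_s(y(0),q)|\le s|p-q|+6as+3\sqrt s\qquad\text{for all }q. \tag{4}
$$
For $q=0$ the flow is explicit: $b(\Phi_s(y,0))^2=(b(y)^2-2s)_+$.

Let $N(z,p)$ be the number of spikes in an epoch that starts at $z=(x,y)$.

**Lemma 2.**

*(i) If $|p|\ge3$, then $N\le1$. If $p\le-3$ and $x(0)>0$, then $N=0$.*

*(ii) If $|p|\le3$, then $N\le C\Delta$, with an absolute constant $C$.*

*(iii) We have $\nu(p)>0$ for $|p|<\frac12$. Fix $|p|<3$ with $|p|\ne1$, and let $\Delta\to\infty$ with $y(0)/\Delta^{3/2}\to w$. Suppose that $w\ne0$, or that $|p|<\frac12$ and $|y(0)|\ge2$. Then, whatever $x(0)$ is,*
$$
N/\Delta\to\nu(p)\big(1-\tfrac12b(w)^2\big)_+ .
$$

*Proof.* (i) For $p\ge3$, the region $\{x\ge0,\ y\ge\max(0,x-p)\}$ is forward invariant. Indeed, $\dot x\ge0$ on its vertical side and $\dot y\ge0$ on its horizontal side. On the third side, $\varepsilon(\dot y-\dot x)=h(x)-(1+\varepsilon)(x-p)>0$. Every spike lies in this region, so no second spike follows. By symmetry, for $p\le-3$ no spike can follow a point with $x=0$, $y\le0$. This gives the remaining claims.

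(ii) Put $v=\dot x$ and $q=\dot y$, so that $\varepsilon\dot v=q+(1-x^2)v$ and $\dot q=-v$. While $|x|\le\frac12$, the cone $\{v\ge0,\ q+\frac38v\ge0\}$ is forward invariant. On its side $v=0$ we have $\dot v>0$, and on the other side
$$
\dot q+\tfrac38\dot v\ge\Big(\frac9{64\varepsilon}-1\Big)v>0 .
$$
The opposite cone is invariant too. Thus $v$ vanishes at most once during a stay in the strip $|x|\le\frac12$.

Between two spikes, $x$ has a maximum and a minimum, so the orbit leaves the strip. If it re-enters at $x=\frac12$, then $y\le h(\frac12)=-\frac{11}{24}$ there, whereas $y>0$ at a spike. If it re-enters at $x=-\frac12$, then $y\ge\frac{11}{24}$ there, whereas $y\le0$ at the downward zero crossing. In both cases $y$ traverses a subinterval of $[-1,1]$ of length $\frac{11}{24}$. By Lemma 1, its speed in $[-1,1]$ is at most $C(1+s^{-1/2})$. Hence the number of spikes before time $S$ is at most
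$$
1+C\int_0^S\mathbf 1_{\{|y|\le1\}}(1+s^{-1/2})\,ds. \tag{5}
$$

(iii) The function $E=\varepsilon(x-p)^2+(y-h(p))^2$ satisfies $\dot E=-2(x-p)(h(x)-h(p))$. For $|p|<\frac12$ it increases along nonconstant orbits inside the ellipse $E<\varepsilon/4$. So $\gamma_p$ encloses this ellipse and contains points with $x$ of both signs. In particular $\nu(p)>0$.

Now let $|y(0)|\ge2$. By (4) there is an absolute $s_1>0$ with $|y|>1$ on $[0,s_1]$. For $s\ge s_1$, Lemma 1 bounds $|e|$ and $|\dot y+b(y)|$ by a constant $C_0$. Integrating $ds=dy/\dot y$, we see that the orbit reaches the compact set
$$
K=\{|y|\ge1,\ |b(y)|\le2C_0,\ |e|\le C_0\}
$$
at time $\frac12b(y(0))^2+O(|b(y(0))|)$. By (5), at most one spike occurs earlier. It remains to show that the later spike rate tends to $\nu(p)$ uniformly.

For $\varepsilon\to0$ this follows from (F2) and (5). For fixed $\varepsilon$, the attraction in (F1) is uniform on $K$, which settles $|p|>1$. Let $|p|<1$. The two halves of the curve $y=h(x)$ on either side of $z^*(p)$ are transversal to the flow. So $x$ has one maximum and one minimum per turn, both on $\gamma_p$ and on nearby orbits. Each late turn has one spike if $\gamma_p$ crosses $\{x=0\}$, and none if it misses this line. If $\gamma_p$ only touches the line, then $|p|\ge\frac12$ and so $w\ne0$. The orbit then lies outside $\gamma_p$, and again each late turn has one spike. ∎

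**(II) Stationary Spike Trains and Bursting:** The states $z_j=(x_j,y_j)$ at the times $j\Delta$ form a Markov chain.

Almost surely, every passage from $x<0$ to $x>0$ contains a spike. Inside an epoch, $x=\dot x=0$ implies $\varepsilon\ddot x=P\ne0$, so there is no change of sign. At switching times $y_{j+1}\ne0$ almost surely, because $y_{j+1}$ is an analytic function of $P_j$ and is unbounded by (4).

Let $J$ be the number of epochs up to and including the first one with a spike. Suppose that $V\ge0$, $\vartheta>0$ and a set $S$ satisfy
$$
\mathbb E_zV(z_1)-V(z)\le\vartheta\,(-1+C\mathbf 1_S(z)),\qquad \inf_{z\in S}\mathbb P_z(J\le k)\ge c .
$$
The mean number of visits to $S$ before $J$ is then at most $k/c$, and optional stopping gives
$$
\mathbb E_zJ\le V(z)/\vartheta+Ck/c. \tag{6}
$$

Put $w_j=y_j/\Delta^{3/2}$ and $F=\Phi_1(\cdot,0)$. The scalar flow has the scaling property
$$
\Phi_\Delta(\Delta^{3/2}w,\sqrt\Delta\,q)=\Delta^{3/2}\Phi_1(w,q).
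$$
Thus (4) gives
$$
|w_{j+1}-F(w_j)|\le C(1+|P_j|)/\sqrt\Delta. \tag{7}
$$
For $\sigma\le M\sqrt\Delta$ the right side is at most $C_M(1+|\xi_j|)$. Moreover, $|w|-|F(w)|\to\infty$ as $|w|\to\infty$. So $V=e^{\kappa|w|}$, with $\kappa=\kappa(M)>0$ small, satisfies
$$
\mathbb E_zV(z_1)\le\tfrac12V(z)+C_M. \tag{8}
$$
Every pair $(\sigma,\Delta)$ is covered by some $M$.

**Lemma 3.** *The chain has a unique stationary law $\pi$ and converges to it geometrically in total variation. Under $\pi$, let $n$ be the mean number of spikes per epoch, and let $W$ be the mean wait for the next spike from a uniformly chosen time in an epoch. Both are positive and finite. From every initial point, almost surely, $\langle\tau\rangle=\Delta/n$ and $\langle\tau^2\rangle=2W\Delta/n$. Hence*
$$
1+R^2=2nW/\Delta,\qquad W/\Delta=\mathbb E_\pi J+O(1). \tag{9}
$$
*Furthermore, $R$ is lower semicontinuous in $\sigma$.*

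*Proof.* By Lemma 1 and (4), one epoch with bounded $P$ maps $\{|w|\le L\}$ into a compact set. By (F1) and (2), any sufficiently large number of further epochs with $P$ near $3$ brings this set close to $z^*(3)$, with probability bounded below.

The Jacobian $D$ of (1) at $z^*(3)$ has distinct negative eigenvalues, and $(0,1)^{\mathsf T}$ is not an eigenvector. Starting from $z^*(3)$, the derivative of $(P_0,P_1)\mapsto z_2$ at $(3,3)$ has columns $e^{\Delta D}v$ and $v$, where $v=D^{-1}(e^{\Delta D}-I)(0,1)^{\mathsf T}$. These columns are independent. So the two-step laws from all points near $z^*(3)$ dominate a common multiple of Lebesgue measure near $z^*(3)$.

Thus the sublevel sets of $V$ are small, and the chain is irreducible and aperiodic. With (8), the geometric ergodic theorem [9] yields a unique $\pi$, the bound $\pi(V)\le2C_M$, and total variation distance at most $CV(z)r^j$ after $j$ steps, for some $r<1$.

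A long run with $P$ near $-3$, followed by one with $P$ near $3$, forces a spike. So $n>0$, and $\mathbb E_\pi J<\infty$ by (6). Lemma 2 gives $n<\infty$.

The wait from a time in $[0,\Delta]$ is at least the wait from $0$ minus $\Delta$, and at most the wait from $\Delta$ plus $\Delta$. This gives the second formula in (9). The integral of the waiting time over an interspike interval is $\tau^2/2$. Birkhoff's theorem therefore gives the stated averages under $\pi$. Convergence in total variation transfers them to every initial point.

Finally, in total variation,
$$
\|\pi_{\sigma'}-\pi_\sigma\|\le j\,\|\mathrm{Law}_{\sigma'}(P)-\mathrm{Law}_\sigma(P)\|+Cr^j\pi_{\sigma'}(V).
$$
Letting $\sigma'\to\sigma$ and then $j\to\infty$ shows that $\pi$ is continuous in $\sigma$. Hence $n$ is continuous. Truncating the waiting time exhibits $W$ as a supremum of continuous functions. ∎

*Proof of (b).* Constants may depend on $M$. Choose $L$ so that $S=\{|w|\le L\}$ has $\pi(S)\ge\frac12$, and so that the drift of $V$ in (8) is at most $-1$ outside $S$. Choose $k$ such that the iterate $F^k$ vanishes on $[-L,L]$. For small fixed $\eta>0$, consider the event
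$$
|P_j|\le\eta\sqrt\Delta\quad(0\le j\le k+1),\qquad P_k\le-50,\qquad P_{k+1}\ge50 .
$$
For large $\Delta$ its probability is at least $c$. This follows from (2) for bounded $\sigma$, and from the positivity of $\varphi$ near $0$ for large $\sigma\le M\sqrt\Delta$. If $z_0\in S$, then (7) gives $|w_k|,|w_{k+1}|,|w_{k+2}|\le\frac13$ on this event.

Consider an epoch with $50\le p\le\eta\sqrt\Delta$ that starts in $|w|\le\frac13$. For $s\ge2$, Lemma 1 gives $|e|\le p/3$, so $\dot y\ge2p/3-b(y)$. Hence $y\ge0$ by time $\Delta/2+o(\Delta)$. After a further time of at most $p^2/4$ we have $b(y)\ge p/2$, and this persists. The epoch therefore ends with $x>0$ and $y\ge2$. Negative $p$ is symmetric.

On our event, then, $x_{k+1}<0<x_{k+2}$, and a spike occurs. By (6) and (9), $W\le C\Delta$. Stationarity also gives
$$
\pi(2\le y\le\Delta^{3/2}/3)\ge c .
$$
Apply Lemma 2(iii) on this set, and integrate over $|p|<\frac12$ using (2) and Fatou's lemma. The result is $n\ge c\Delta/\sigma$. Lemma 2(i) and (ii) give $n\le1+C\Delta/\sigma\le C\Delta/\sigma$.

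Lastly, $P_0\ge3$ with probability at least $c$. Such an epoch has at most one spike, so its mean waiting time is at least $\Delta/4$. Thus $W\ge c\Delta$. Since $\Delta/\sigma\to\infty$, (9) proves (b). ∎

**(III) Strong Noise:** Now let
$$
\delta=\sqrt\Delta/\sigma\to0,
$$
and note that $\sigma\ge1/\delta$. With $\Lambda=(\sigma^2\Delta)^{1/4}$, we rescale by $X=x/\Lambda$, $Y=y/\Lambda^3$ and $\theta=s/\Lambda^2$. An epoch now has length $\delta$, and
$$
\frac{dY}{d\theta}=\frac{\xi_j}{\sqrt\delta}-b(Y)+\frac{\mu-e}{\Lambda}. \tag{10}
$$
By Lemma 1, the absolute value of the last term has integral at most $C\delta^{13/10}(1+|\xi_j|)$ over epoch $j$.

Estimate (4) with $q=b(y_0)$ gives $|Y-Y_0|\le C\sqrt\delta\,(1+|\xi_0|+|b(Y_0)|)$ during epoch $0$. Since $b$ is Hölder continuous with exponent $\frac13$, we obtain for $t\in[0,1]$
$$
\begin{gathered}
Y(t\delta)=Y_0+t\sqrt\delta\,\xi_0-t\delta\,b(Y_0)+\delta\,r_t,\\
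|r_t|\le C\delta^{1/6}\big(1+|\xi_0|+|b(Y_0)|\big).
\end{gathered} \tag{11}
$$

The limit process will be the diffusion
$$
dY=-b(Y)\,d\theta+d\beta, \tag{12}
$$
where $\beta$ is a Brownian motion. Its unique stationary density is $\rho(Y)=\rho(0)\exp(-b(Y)^4/2)$. Let $H$ be its hitting time of $0$ when it starts with density $\rho$.

**Lemma 4.** *As $\delta\to0$, the stationary law of $Y_0$ converges weakly to $\rho$, the moments $\mathbb E_\pi|Y_0|^{4/3}$ stay bounded, and $W\sim(\Delta/\delta)\,\mathbb EH$. Moreover, $A=\mathbb E|\xi|\,\rho(0)\,\mathbb EH$.*

*Proof.* Squaring (11) gives, for small $\delta$,
$$
\mathbb E_z[Y_1^2-Y_0^2]\le\delta\,(C-|Y_0|^{4/3}). \tag{13}
$$
Averaging over $\pi$, which has a finite second moment by (8), gives the moment bound.

Since $b$ is increasing, the solution of $Y(\theta)=f(\theta)-\int_0^\theta b(Y)$ is a 2-Lipschitz function of $f$ in the supremum norm. By (10) and Donsker's theorem, $Y$ therefore converges in law to (12) on bounded intervals whenever $Y_0$ converges in law. This holds for arbitrary $x_0$. In particular, every limit of the stationary laws is stationary for (12), and so equals $\rho$.

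Lemma 1, applied to consecutive epochs, gives
$$
\sup_{\delta\le\theta\le T}|X-b(Y)|\le C\delta^{3/10}\max_{j\le T/\delta}(1+|\xi_j|)\to0
$$
in probability. Under $\pi$, the convergence holds on $[0,\delta]$ as well.

The diffusion has one sign before $H$. By Girsanov's theorem it changes sign infinitely often in every interval $(H,H+\eta)$. Consequently $\delta J\to H$ in law under $\pi$.

We next prove uniform integrability. From any starting point, (12) has positive probability of $Y(\frac13)<0<Y(\frac23)$. By compactness, $\mathbb P_z(\delta J\le1)\ge c_L$ for $|Y_0|\le L$ and small $\delta$. By (13) and concavity of the square root, $V=\sqrt{1+Y^2}$ has drift at most $\delta(-1+C\mathbf 1_{\{|Y|\le L\}})$ for a suitable $L$. So (6) gives $\delta\,\mathbb E_zJ\le C(1+|Y_0|)$. The Markov property and Hölder's inequality now yield
$$
\mathbb E_\pi(\delta J-\delta k)_+\le C\,\mathbb E_\pi\big[\mathbf 1_{\{J>k\}}(1+|Y_k|)\big]\le C\,\mathbb P_\pi(J>k)^{1/4}\le C(\delta k)^{-1/4}.
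$$
Hence $\delta\,\mathbb E_\pi J\to\mathbb EH$, and (9) gives the asymptotics of $W$.

Write $\bar\rho(Y)=\int_Y^\infty\rho$. The mean hitting time from $Y>0$ is $2\int_0^Y\bar\rho/\rho$, so $\mathbb EH=4\int_0^\infty\bar\rho^{\,2}/\rho$. Substitute $t=b(Y)^4/2$, for which $dY=2^{-5/4}t^{-1/4}dt$ and $\bar\rho=\Gamma(\frac34,t)/(2\Gamma(\frac34))$. This gives the formula for $A$. ∎

Weak convergence does not suffice for counting spikes, because they occur in shrinking neighbourhoods of $Y=0$. Isolated spikes are resolved by
$$
u=\frac{y}{\sigma\Delta}=\frac Y{\sqrt\delta},
$$
and bursts by the still finer variable $w=y/\Delta^{3/2}=u/\delta$. We show that $\pi$ is asymptotically flat on both scales. The first part uses a discrete form of Tanaka's formula. The underlying link between crossings and local time is classical; see [10,11].

Extend the stationary process to negative times and let
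$$
\mathcal G=\{|\xi_{-1}|,|\xi_0|\le\delta^{-1/2}\}.
$$
Its complement has probability at most $Ce^{-c/\sqrt\delta}$. On $\mathcal G$ we have $|P_{-1}|,|P_0|\le C\sigma^{3/2}$, so Lemma 1 gives
$$
|e|\le C\sigma^{3/10}\quad\text{throughout epoch }0. \tag{14}
$$

**Lemma 5.** *(i) The measures $m_\delta=\delta^{-1/2}\,\mathbb P_\pi(u_0\in\cdot)$ give uniformly bounded mass to all unit intervals. They converge vaguely to $\rho(0)$ times Lebesgue measure.*

*(ii) If also $\sigma=O(\Delta)$, then $\delta^{-3/2}\,\mathbb P_\pi(w_0\in I)\to\rho(0)|I|$ for every bounded interval $I$.*

*Proof.* (i) Let $G(u)=\mathbb E|u+\xi|-|u|$. This function is continuous, nonnegative and exponentially decaying, with $G(0)>0$ and $\int G=\mathbb E\xi^2=1$. Its Fourier transform at $\omega\ne0$ is $2(1-\mathbb Ee^{i\omega\xi})/\omega^2$. This never vanishes, because $\xi$ has a density.

By (11), $u_1=u_0+\xi_0+\sqrt\delta\,d$ with $d=r_1-b(Y_0)$. Stationarity gives $\mathbb E|u_1-v|=\mathbb E|u_0-v|$ for every $v$. Hence
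$$
\int G(u-v)\,m_\delta(du)=\mathbb E\,\frac{|u_0+\xi_0-v|-|u_0+\xi_0-v+\sqrt\delta\,d|}{\sqrt\delta}. \tag{15}
$$
The quotient is bounded in absolute value by $|d|$, which is uniformly integrable by Lemma 4. So (15) is bounded uniformly in $v$ and $\delta$. This proves the bound on unit intervals.

Now fix $v$. Since $|u_0|\to\infty$ in probability, the quotient equals $-\operatorname{sgn}(Y_0)\,d$ with probability tending to one. So (15) tends to $\int|b|\rho$, which equals $\rho(0)$ because $\rho'=-2b\rho$.

For any vague limit $m$, the measure $m-\rho(0)\,du$ therefore annihilates all translates of $G$. So does its convolution with any compactly supported continuous function, and this convolution is bounded. By Wiener's theorem [12], the translates of an integrable function with nowhere vanishing Fourier transform span a dense subspace of $L^1$. All these convolutions are thus zero, and $m=\rho(0)\,du$.

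(ii) The assumptions force $\Delta\to\infty$. Put $q=P_0/\sqrt\Delta$, which has density $\delta\,\varphi(\delta q-\mu/\sigma)$. On $\mathcal G$, (4) gives
$$
w_1=\Phi_1(w_0,q)+O(\sigma^{3/10}\Delta^{-1/2}),
$$
and the error tends to zero. By stationarity, it suffices to prove the claim for $\Phi_1(w_0,q)$ in place of $w_0$.

The map $q\mapsto\Phi_1(w_0,q)$ is continuous and strictly increasing. So $Q(w_0)=\{q:\Phi_1(w_0,q)\in I\}$ is an interval. Scalar trajectories are monotone, and hence every $q\in Q(w_0)$ satisfies
$$
q=-w_0+O(1+|w_0|^{1/3}). \tag{16}
$$
For large $|w_0|$, the value of $q$ that leads to the endpoint $w'\in I$ is determined by
$$
\int_{w_0}^{w'}\frac{dw}{q-b(w)}=1 .
$$
Here $q-b(w)\sim-w_0$ uniformly along the path as $|w_0|\to\infty$. Implicit differentiation gives
$$
\frac{\partial q}{\partial w'}=\frac{(q-b(w'))^{-1}}{\int_{w_0}^{w'}(q-b(w))^{-2}\,dw}\longrightarrow1 .
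$$
Thus $|Q(w_0)|$ is bounded, and it tends to $|I|$ as $|w_0|\to\infty$.

Set $w_0=u/\delta$. By (16), $\delta q=-u+O(\delta+\delta^{2/3}|u|^{1/3})$ on $Q(w_0)$. It follows that
$$
\delta^{-1}\,\mathbb P\big(q\in Q(u/\delta)\big)\longrightarrow|I|\,\varphi(-u),
$$
locally uniformly outside a finite set of $u$. The left side is at most $Ce^{-c|u|}$. Integrating against $m_\delta$ and using (i) proves (ii). ∎

*Proof of (c).* Write $n=n_{\rm iso}+n_{\rm burst}$, according to whether $|P_0|\ge3$ or $|P_0|<3$.

*Isolated spikes.* On $\mathcal G$, (14) shows that $x$ has the sign of $u$ whenever $|u|>C\sigma^{-1/10}$. By (11), at the fraction $t$ of the epoch,
$$
u=u_0+t\xi_0+O\big(\delta^{2/3}(1+|\xi_0|+|u_0|^{1/3})\big).
$$
On $\mathcal G$, a spike therefore requires
$$
|u_0|\le C(1+|\xi_0|). \tag{17}
$$
Let $(u_0,\xi_0)$ range over a compact set avoiding the lines $u_0=0$, $\xi_0=0$ and $u_0+\xi_0=0$. For small $\delta$ we then have $|P_0|\ge3$. By Lemma 2(i), on $\mathcal G$ there is exactly one spike if $u_0<0<u_0+\xi_0$, and none otherwise.

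Lemma 5(i), together with (17) and $N\le1$, makes the contributions of large $|\xi_0|$ and of thin neighbourhoods of the three lines arbitrarily small. Therefore
$$
\frac{n_{\rm iso}}{\sqrt\delta}\to\rho(0)\,\mathbb E\xi_+=\tfrac12\rho(0)\,\mathbb E|\xi|. \tag{18}
$$

*Bursts.* After passing to a subsequence, either $\Delta/\sigma\to0$ or $\sigma=O(\Delta)$.

In the first case, Lemma 2(ii), (17) and Lemma 5(i) give
$$
n_{\rm burst}\le C(\Delta/\sigma)\sqrt\delta=o(\sqrt\delta).
$$
The correction in (3) is negligible too, since $\Delta^{3/2}/\sigma^2=\delta\Delta/\sigma\to0$.

In the second case $\Delta\to\infty$. Let $|p|<3$. If $|w_0|\ge9$, then (4) with $q=0$ gives $|b(y)|\ge2\sqrt\Delta$ throughout the epoch. By (14) there is then no spike on $\mathcal G$.

For $|p|\neq1$, the convergence in Lemma 2(iii) is uniform on compact sets of $w_0\ne0$. Near $w_0=0$ we use $N\le C\Delta$. Lemma 5(ii) now yields
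$$
\frac{\mathbb E_\pi N(z_0,p)}{\Delta\,\delta^{3/2}}\to\rho(0)\,\nu(p)\int\big(1-\tfrac12b(w)^2\big)_+dw=\frac{8\sqrt2}{15}\,\rho(0)\,\nu(p).
$$
The left side is bounded uniformly in $p$. On $(-3,3)$, the density of $P_0$ is uniformly asymptotic to $\varphi(0)/\sigma$. By dominated convergence,
$$
n_{\rm burst}\sim\rho(0)\sqrt\delta\;\frac{8\sqrt2}{15}\,\varphi(0)\,\frac{\Delta^{3/2}}{\sigma^2}\int_{-1}^1\nu(p)\,dp .
$$

Together with (18), both cases give
$$
n\sim\tfrac12\rho(0)\,\mathbb E|\xi|\,\sqrt\delta\,\Big(1+B\frac{\Delta^{3/2}}{\sigma^2}\Big).
$$
Inserting this and Lemma 4 into (9) gives $1+R^2\sim A\delta^{-1/2}(1+B\Delta^{3/2}/\sigma^2)$. The right side diverges, so (3) follows. ∎

**(IV) Quenched Resonance:** For fixed $\Delta$, formula (3) gives
$$
R\sim A^{1/2}\Delta^{-1/8}\sigma^{1/4}\qquad(\sigma\to\infty).
$$
Since $R$ is lower semicontinuous, its minimum on $[\sigma_0,\infty)$ is attained. With Lemma 3, this completes (a).

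Now let $\Delta\to\infty$. At $\sigma=\Delta^{3/4}$, (3) gives $R^2=O(\Delta^{1/8})$. For each $M$, part (b) gives $R^2\ge c_M\Delta^{1/2}$ on all of $[\sigma_0,M\sqrt\Delta]$. Hence $\sigma_*/\sqrt\Delta\to\infty$, and (3) applies at $\sigma_*$.

With $\sigma=\zeta\Delta^{3/4}$, formula (3) reads
$$
R^2\sim A\,\Delta^{1/8}\big(\zeta^{1/2}+B\zeta^{-3/2}\big).
$$
The bracket diverges at $0$ and at $\infty$. Its unique minimum is $\frac43(3B)^{1/4}$, attained at $\zeta=\sqrt{3B}$. Comparing $\sigma_*$ with $\sqrt{3B}\,\Delta^{3/4}$ forces $\sigma_*/\Delta^{3/4}\to\sqrt{3B}$. The other claims in (d) follow by substitution. ∎

**Summary:** For long epochs, quenched resonance holds in the full planar oscillator, with optimal noise of order $\Delta^{3/4}$. At the optimum, bursts supply asymptotically one quarter of all spikes. The exponents and the line shape do not depend on the mean forcing, the time scale separation, or the distribution within our class. The line shape is consistent with the broad valley reported in [3]: in the limit, ten times the optimal noise raises $R$ only by a factor of about $1.54$. The optimal value of $R$ itself grows like $\Delta^{1/16}$, so the resonance reduces irregularity but does not produce nearly periodic spiking. The results on the optimum are asymptotic in $\Delta$ and do not certify the particular parameter values simulated in [3]. The limit $\sigma\to0$ at fixed $\Delta$ is not treated here.
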